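\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathcal S}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\Lr}{\mathcal L}
\newcommand{\Reg}{\mathcal R}
\newcommand{\hmu}{\hat\mu}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Optimal mixing of least-squares estimators]{Mixing Least-Squares Estimators: Optimal Constants and the Price of an Unknown Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mixing of least-squares estimators in Gaussian regression. We show that the constant $4$ in the risk bounds of Leung and Barron (known variance) and of Giraud (unknown variance) can be lowered to $c_0\approx2.51$, and no further. We then construct estimators which satisfy an oracle inequality with leading constant one for every mean and every variance, and which use no estimate of the variance. Their risk bound contains one additional term, which we prove to be necessary. For $M$ models of dimension at most $D$ in $\R^n$, with $\log M\le D$, $M\to\infty$ and $\log M=o(n)$, the minimax regret is equivalent to $c_0\log M+(\sqrt n-\sqrt{n-D})^2$. We also find its equivalent for $D<\log M$.
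\end{abstract}

\maketitle

\section{Introduction}

We observe the vector
\[
Y=\mu+\sigma\eps,
\]
where $\eps$ is standard Gaussian in $\R^n$ and both $\mu\in\R^n$ and $\sigma>0$ are unknown. To estimate $\mu$, we are given a finite collection $\{\Sp_m,\ m\in\M\}$ of linear subspaces of $\R^n$, called models, and a probability distribution $\pi$ on $\M$ with positive weights. Let $\Pi_m$ be the orthogonal projector onto $\Sp_m$ and set
\[
d_m=\dim(\Sp_m),\qquad N_m=n-d_m,\qquad B_m=\|\mu-\Pi_m\mu\|^2,\qquad \Delta_m=-\log\pi_m .
\]
The least-squares estimator $\hmu_m=\Pi_mY$ has risk $B_m+d_m\sigma^2$. We want to come as close as possible to the smallest of these risks.

One may select one of the $\hmu_m$, as in Birg\'e and Massart \cite{BM07} or, for an unknown variance, in Baraud, Giraud and Huet \cite{BGH09}. The resulting oracle inequalities have a leading constant larger than one. Mixing does better. When $\sigma$ is known, Leung and Barron \cite{LB06} average the $\hmu_m$ with weights proportional to $\pi_m\exp(-\beta[\|Y-\hmu_m\|^2/\sigma^2+2d_m])$. For $\beta=1/4$ they obtain
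\begin{equation}\label{LB}
\E\|\mu-\hmu\|^2\le\min_{m\in\M}\big\{B_m+d_m\sigma^2+4\Delta_m\sigma^2\big\}.
\end{equation}
Giraud \cite{G08} treats an unknown variance when all the models lie in a space $\Sp_*$ of dimension $d_*=n-N_*$, with projector $\Pi_*$. Let $\phi(x)=(x-1-\log x)/2$. For $r\in(0,1)$ and $N_*\ge2+\log n/\phi(r)$, his Theorem~1 (applied with $\beta=r/4$) gives
\begin{equation}\label{G}
\E\|\mu-\hmu\|^2\le\Big(1+\frac1{2n\log n}\Big)\min_{m\in\M}\big\{B_m-d_m\sigma^2+\bar v\,(2d_m+4\Delta_m)\big\}+\frac{\sigma^2}{2\log n},
\end{equation}
where
\begin{equation}\label{vbar}
\bar v=r^{-1}\big(\sigma^2+\|\mu-\Pi_*\mu\|^2/N_*\big).
\end{equation}

Later work has extended \eqref{LB} to affine estimators (Dalalyan and Salmon \cite{DS12}), to deviation bounds (Dai {\it et al.}~\cite{DRXZ14}, Bellec \cite{B18}), to localized complexities (Mourtada {\it et al.}~\cite{MVZ23}) and to convex and linear aggregation (Peng \cite{P26}). The order $\log|\M|$ of the remainder is known to be optimal \cite{B18}, but to our knowledge $4$ has remained the best constant for least-squares estimators. Less is known for an unknown variance, see the survey \cite{GHV12}. Bellec \cite[Section 6]{B18} keeps the leading constant one, provided that an estimator of $\sigma^2$ with small relative error is available. No such estimator exists uniformly in $\mu$. Gerchinovitz \cite{Ge13} needs none, but his remainder grows with $\max_i\mu_i^2$. Verzelen \cite{V12} shows that adapting to both the sparsity and the variance is impossible when the complexity of the collection is large compared to $n$.

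In this paper we answer three questions.

{\it What is the best constant?} Let $\beta_0\approx0.3984$ be the positive root of
\[
1-2\beta=e^{-4\beta},\qquad\text{and let}\qquad c_0=1/\beta_0\approx2.51 .
\]
With a new way of mixing, \eqref{LB} and \eqref{G} hold with $c_0$ in place of $4$, under the same assumptions. No estimator achieves a smaller constant. More generally, we find all the pairs of constants that can be put in front of $d_m$ and $\Delta_m$.

{\it Is the space $\Sp_*$ needed?} It is not. Any Lipschitz estimator of $\sigma$ can be used, even if it is correlated with the $\hmu_m$. This covers regression with more variables than observations. It also covers difference-based variance estimators, a case left open in \cite[Section 2.1]{G08}.

{\it Does \eqref{LB} hold for all $\mu$ when nothing is known about $\sigma$?} In general it does not, whatever constant replaces $4$. One has to add the term $\E(\sigma\sqrt{N_m}-\rho)_+^2$, where $\rho$ is the distance from $Y$ to the union of the models. We show that this term is sufficient for every collection, and that at $\mu=0$ it is exact up to $O(\sigma^2)$. As a consequence, we obtain the first-order asymptotics of the minimax regret, with its constants, whenever $|\M|\to\infty$ and $\log|\M|=o(n)$.

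Section~2 describes the procedures and Section~3 states the upper and lower bounds. Section~4 applies them to variable selection. The proofs are in Section~5.

We write $(x)_+$ for the positive part of $x$ and $x'$ for the transpose of a vector. The Kullback divergence between two distributions on $\M$ is $\D(q|\pi)=\sum_mq_m\log(q_m/\pi_m)$. The letter $C$, without index, denotes a numerical constant. An estimator is a measurable function of $Y$.

\section{The estimation procedures}

\subsection{Mixing at a given noise level}\label{given}
Fix $\beta\in[\beta_0,1/2)$ and set
\[
T=2\beta,\qquad L_m=-\frac{d_m}2\log(1-2\beta),\qquad C_m=\frac{L_m+\Delta_m}\beta .
\]
For $\beta=\beta_0$ we have $C_m=2d_m+c_0\Delta_m$. Given $\kappa\ge0$, define on $[0,T]$
\[
a(t)=\frac1{1+\kappa t},\qquad A(t)=\int_0^ta(u)\,du,\qquad
\tau(t)=\frac{(1+\kappa t)(1-t)-e^{-2A(t)}}{1+\kappa}.
\]
The quantity $(2+\kappa)A(T)$ is continuous in $\kappa$, equals $2T$ at $\kappa=0$ and tends to infinity. Since $-\log(1-T)\ge2T$, we can choose $\kappa$ such that $(2+\kappa)A(T)=-\log(1-T)$. We take $\kappa=0$ when $\beta=\beta_0$. Then
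\begin{equation}\label{ode}
\tau'=1-2t-2a\tau,\qquad\tau(0)=\tau(T)=0,\qquad0<\tau(t)\le t\quad\text{for }0<t<T.
\end{equation}
The equalities follow by substitution. Positivity holds because $(\tau e^{2A})'=(1-2t)e^{2A}$ changes sign only once, and it gives $\tau'\le1$.

For $t\in[0,T]$ and $y,z\in\R^n$, let $f_m=\Pi_m(y+\kappa a(t)z)$ and
\[
H_m=-\frac t2\|y-\Pi_my\|^2+\langle z,\Pi_my\rangle+\frac{\kappa a(t)}2\|\Pi_mz\|^2-\Big(1+\frac\kappa2\Big)A(t)\,d_m .
\]
Let $w_m$ be the probability weights proportional to $\pi_me^{H_m}$. We write $\E_t$ for integration over $z\sim\mathcal N(0,\tau(t)I_n)$, with $y$ fixed, and define for $v>0$
\[
\Phi(y)=\frac1T\int_0^T\E_t\Big[\sum_{m\in\M}w_mf_m\Big]dt,\qquad\Phi_v(y)=\sqrt v\,\Phi(y/\sqrt v).
\]
For $\beta=\beta_0$ the formulas simplify. We have $\tau(t)=1-t-e^{-2t}$ and $f_m=\Pi_my$, and the $w_m$ are the weights of Leung and Barron with parameter $t/2$, perturbed by the factor $e^{\langle z,\Pi_my\rangle}$.

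Averaging over $t$ is the idea behind the progressive mixtures of Barron \cite{B87}, Catoni \cite{C04} and Yang \cite{Y00}. For deterministic candidates one would take $\tau(t)=t(1-t)$, the variance of a Brownian bridge. The argument would then reduce to the known link between Kullback risk and integrated quadratic risk \cite{GSV05,GLX06}. The term $2a\tau$ in \eqref{ode} accounts for the dependence of the $\hmu_m$ on the data.

\begin{proposition}\label{point}
For all $v>0$, $y\in\R^n$ and all probability distributions $q$ on $\M$, we have $\dv\Phi_v(y)\ge0$ and
\begin{equation}\label{key}
\|y-\Phi_v(y)\|^2+2v\dv\Phi_v(y)\le\sum_{m\in\M}q_m\Big[\|y-\Pi_my\|^2+\frac v\beta L_m\Big]+\frac v\beta\D(q|\pi).
\end{equation}
\end{proposition}

When $\sigma$ is known, Stein's formula \cite{S81} turns \eqref{key} into
\begin{equation}\label{known}
\E\|\mu-\Phi_{\sigma^2}(Y)\|^2\le\min_{m\in\M}\big\{B_m+(C_m-d_m)\sigma^2\big\}.
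\end{equation}
For $\beta=\beta_0$, this is \eqref{LB} with $c_0$ in place of $4$.

\subsection{Plugging in an estimate of the variance}
When the models lie in a space $\Sp_*$ with $N_*\ge3$, we follow \cite{G08} and use, for some $r\in(0,1]$,
\begin{equation}\label{est1}
\hmu=\Phi_{\hat v}(Y),\qquad\hat v=\frac{\|Y-\Pi_*Y\|^2}{rN_*}.
\end{equation}
In general, let $\hat\sigma=\hat\sigma(Y)\ge0$ be a $\Lambda$-Lipschitz function of $Y$. For $\eta>0$ and $\lambda\in(0,1]$, we set
\begin{equation}\label{est2}
\hmu=(1-\lambda)Y+\lambda\int_0^1\Phi_{e^{\eta u}\hat\sigma^2/\lambda}(Y)\,k(u)\,du,\qquad k(u)=30u^2(1-u)^2 .
\end{equation}
The average over $u$ compensates for the lack of independence between $\hat\sigma$ and the $\hmu_m$. This device is analogous to the IMS localization formula for Schr\"odinger operators \cite{Si83}. The default value of $\lambda$ is $1$.

An estimator of $\sigma$ can be built from the models themselves. Set
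\[
\ell_m=\|Y-\hmu_m\|,\qquad\nu_m=\max\big\{(N_m-2j)(\pi_m/n^2)^{1/j}:\ j\in\mathbb N,\ 2\le j<N_m/2\big\},
\]
with $\nu_m=0$ if $N_m\le4$. By Lemma~\ref{nu} below, $\nu_m\sim N_m$ when $\Delta_m+\log n=o(N_m)$. If the set $\mathcal K=\{m:\nu_m\ge n/2\}$ is not empty, we may take
\begin{equation}\label{shat}
\hat\sigma^2=\min_{m\in\mathcal K}\ell_m^2/\nu_m .
\end{equation}

\subsection{Mixing without estimating the variance}\label{sphere}
We assume here that $N_m\ge1$ for all $m$. (Otherwise we estimate $\mu$ by $Y$, for which \eqref{sharp1} below is obvious.) Set
\[
\rho=\min_{m\in\M}\ell_m,\qquad\theta_m=\frac{Y-\hmu_m}{\ell_m},\qquad x_m=\frac{\rho N_m}{\ell_m}.
\]
The estimator $Y-\rho\theta_m$ lies between $\hmu_m$ and $Y$, and its residual sum of squares $\rho^2$ does not depend on $m$. Its unbiased risk estimate is $\rho^2+n\sigma^2-2x_m\sigma^2+O(\sigma^2)$. Hence $\sigma$ disappears when we form exponential weights for these estimators. This leads to
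\begin{equation}\label{est3}
\tilde\mu=Y-\rho\sum_{m\in\M}w_m\theta_m,\qquad w_m=\frac{\pi_me^{x_m/4}}{\sum_{m'}\pi_{m'}e^{x_{m'}/4}} .
\end{equation}
This estimator is a convex combination of $Y$ and the $\hmu_m$, in the spirit of George's multiple shrinkage \cite{Geo86}. It has no tuning parameter.

To reach the constant $c_0$ we combine this idea with Section~\ref{given}. Assume that $N_m\ge5$ for all $m$, take $\beta=\beta_0$, and set $\nu=\min_m\nu_m$ and $\gamma=\nu/\max_mN_m\in(0,1]$. We define
\begin{equation}\label{est4}
\check\mu=Y-\frac\rho T\int_0^T\E_t\Big[\sum_{m\in\M}w_m\theta_m\Big]dt,\qquad
w_m\propto\pi_m\,x_m^{\gamma\nu t}\,e^{\gamma\sqrt\nu\,\langle z,\theta_m\rangle}.
\end{equation}

\section{The performance}

\subsection{Risk bounds with an estimated variance}

\begin{theorem}\label{T1}
Let $\beta\in[\beta_0,1/2)$, let $\bar v$ be given by \eqref{vbar} and let $\varepsilon=\E(rN_*/\chi^2_{N_*}-1)_+$. The estimator \eqref{est1} satisfies
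\begin{align*}
\E\|\mu-\hmu\|^2&\le-(1+\varepsilon)\frac{\bar v}\beta\log\Big[\sum_{m\in\M}\pi_me^{-\beta(B_m-d_m\sigma^2)/\bar v-L_m}\Big]+\varepsilon d_*\sigma^2\\
&\le(1+\varepsilon)\min_{m\in\M}\big\{B_m-d_m\sigma^2+\bar v\,C_m\big\}+\varepsilon d_*\sigma^2 .
\end{align*}
\end{theorem}

It is shown in \cite[Lemma 1 and proof of Theorem 1]{G08} that $\varepsilon\le(2n\log n)^{-1}$ when $r<1$ and $N_*\ge2+\log n/\phi(r)$. So the choice $\beta=\beta_0$ gives \eqref{G} with $c_0$ in place of $4$. The Gibbs form of the bound of \cite{G08} is improved in the same way. The next result dispenses with $\Sp_*$.

\begin{theorem}\label{T2}
Let $\beta\in[\beta_0,1/2)$. Assume that $\varepsilon^2=\E(\sigma^2/\hat\sigma^2-1)_+^2$ is finite and set $\bar\sigma^2=\E\hat\sigma^2+\varepsilon\sigma^2$. The estimator \eqref{est2} satisfies
\begin{multline*}
\E\|\mu-\hmu\|^2\le\min_{m\in\M}\Big\{\lambda^2\big[(1+2\varepsilon)B_m-d_m\sigma^2\big]+\lambda e^\eta\bar\sigma^2C_m\Big\}\\
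+\Big[(1-\lambda)^2n+2\varepsilon n+160(1+\varepsilon)\frac{\Lambda^2}{\eta^2}\Big]\sigma^2 .
\end{multline*}
For the choice \eqref{shat}, we have $\varepsilon\le1/n$, $\Lambda^2\le2/n$ and $\E\hat\sigma^2\le\min_{m\in\mathcal K}(B_m+N_m\sigma^2)/\nu_m$.
\end{theorem}

With \eqref{shat}, $\lambda=1$ and $\eta=n^{-1/2}$, the last term is at most $C\sigma^2$. We thus get a bound of the form \eqref{G} even when the models span $\R^n$. The theorem also applies to Rice's estimator \cite{R84}, inflated by a factor $1/r$, that is, to $\hat\sigma^2=\sum_{i<n}(Y_{i+1}-Y_i)^2/(2r(n-1))$. In this case $\Lambda^2\le2/(r(n-1))$.

\subsection{On the optimality of the constants}

\begin{theorem}\label{T3}
Let $K_1,K_2>0$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] There is a constant $K$ with the following property. For every $n$, every collection, every $\pi$ and every $\sigma$, some estimator, which may depend on $\sigma$, satisfies
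\[
\E\|\mu-\hmu\|^2\le\min_{m\in\M}\big\{B_m+(K_1d_m+K_2\Delta_m)\sigma^2\big\}+K\sigma^2\quad\text{for all }\mu\in\R^n.
\]
\item[(ii)] $K_1\ge1$, $K_2>2$ and $K_1+1\ge-\frac{K_2}2\log\big(1-\frac2{K_2}\big)$.
\end{enumerate}
Under {\rm(ii)}, one can take $K=0$ and $\hmu=\Phi_{\sigma^2}(Y)$ with $\beta=\max(\beta_0,1/K_2)$.
\end{theorem}

For $K_1=1$, Condition (ii) reads $K_2\ge c_0$. Thus $c_0$ is the best constant in \eqref{LB}. The value $2$, which corresponds to the Bayesian choice $\beta=1/2$ discussed in \cite{G08}, can be approached only by letting $K_1$ tend to infinity.

\subsection{Oracle inequalities with leading constant one}
In Theorems~\ref{T1} and~\ref{T2}, the factor of $C_m$ contains a bias term, which may be arbitrarily large compared to $\sigma^2$. The estimators of Section~\ref{sphere} do not have this defect.

\begin{theorem}\label{T4}
For every collection, every $\pi$, every $\mu\in\R^n$ and every $\sigma>0$, the estimator \eqref{est3} satisfies
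\begin{equation}\label{sharp1}
\E\|\mu-\tilde\mu\|^2\le\min_{m\in\M}\Big\{B_m+d_m\sigma^2+8\Delta_m\sigma^2+\E\big(\sigma\sqrt{N_m}-\rho\big)_+^2\Big\}+14\sigma^2 .
\end{equation}
If $N_m\ge5$ for all $m$, the estimator \eqref{est4} satisfies
\begin{equation}\label{sharp2}
\E\|\mu-\check\mu\|^2\le\min_{m\in\M}\Big\{B_m+d_m\sigma^2+\frac{c_0}{\gamma^2}\Delta_m\sigma^2+\E\big(\sigma\sqrt{N_m}-\rho\big)_+^2\Big\}+9\sigma^2 .
\end{equation}
\end{theorem}

Note that $\gamma\to1$ when $\max_m(d_m+\Delta_m)=o(n)$. To bound the new term, we introduce
\[
P_n(x)=\big(\sqrt n-\sqrt{(n-x)_+}\big)^2 .
\]
This function is at most $x^2/n$, and at least $x^2/(4n)$ on $[0,n]$. If $|\M|\le M$ and $d_m\le D$ for all $m$, then for every $\mu$
\begin{equation}\label{price}
\E\big(\sigma\sqrt n-\rho\big)_+^2\le\big(P_n(D')+1\big)\sigma^2,\qquad D'=\big(\sqrt{D+1}+\sqrt{2\log M}\big)^2+2 .
\end{equation}
So the new term is $O(\sigma^2)$ as long as $D+\log M=O(\sqrt n)$. The next result shows that it cannot be avoided.

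\begin{theorem}\label{T5}
Let $\hmu$ be an estimator such that, for some finite $K$,
\[
\E\|\mu-\hmu\|^2\le\min_{m\in\M}B_m+K\sigma^2\quad\text{for all $\mu\in\R^n$ and $\sigma>0$.}
\]
Then $\|Y-\hmu\|\le\rho$ almost surely. Moreover, at $\mu=0$,
\[
\E\|\hmu\|^2\ge\E\big(\sigma\sqrt n-\rho\big)_+^2-3\sigma^2\qquad\text{and}\qquad
\E\|\hmu\|^2\ge\frac{\sigma^2}{4n}\Big(\E\max_{m\in\M}\|\Pi_m\eps\|^2\Big)^2 .
\]
\end{theorem}

Every oracle inequality with leading constant one and a remainder proportional to $\sigma^2$ implies the assumption of Theorem~\ref{T5}. Suppose that the collection contains the model $\{0\}$, with weight $1/2$. Then, at $\mu=0$, the bound \eqref{sharp1} exceeds the lower bound by less than $23\sigma^2$, whatever the other models are.

\subsection{The minimax regret}
For $M\ge2$ and $1\le D\le n$, define
\[
\Reg(n,M,D)=\sup_{\{\Sp_m\}}\ \inf_{\hmu}\ \sup_{\mu\in\R^n,\ \sigma>0}\ \frac{\E\|\mu-\hmu\|^2-\min_m\E\|\mu-\hmu_m\|^2}{\sigma^2},
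\]
where the first supremum runs over the collections of at most $M$ models of dimension at most $D$. Let $\Reg_0(n,M,D)$ be the same quantity with $\sigma=1$ fixed. Let $\phi^{-1}$ be the inverse of $\phi$ on $[1,\infty)$ and set, for $x\ge0$,
\[
s_0=\frac1{1-2\beta_0},\qquad s(x)=\max\big(s_0,\phi^{-1}(x)\big),\qquad\psi(x)=\frac{s(x)-2}{\phi(s(x))}.
\]
The function $\psi$ is continuous. It equals $c_0$ for $x\le\phi(s_0)\approx1.16$ and tends to $2$ at infinity.

\begin{theorem}\label{T6}
Let $M\to\infty$ with $\log M=o(n)$, and let $D$ vary arbitrarily in $\{1,\dots,n\}$. Then
\begin{align*}
\Reg_0(n,M,D)&\sim\psi\Big(\frac{\log M}D\Big)\log M,\\
\Reg(n,M,D)&\sim\psi\Big(\frac{\log M}D\Big)\log M+\big(\sqrt n-\sqrt{n-D}\big)^2 .
\end{align*}
\end{theorem}

Ignoring the variance is therefore free, to first order, if and only if $D=o(\sqrt{n\log M})$. This threshold lies far below the ultra-high-dimensional regime of \cite{V12}. We do not determine the constants when $\log M$ is proportional to $n$. In that case both regrets are of order $n$, since they are at most $n$ and nondecreasing in $M$.

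\section{Application to variable selection}
Consider $p$ explanatory vectors in $\R^n$, where $p$ may exceed $n$, and an integer $1\le q\le\min(p,n-1)$. Let $\M$ consist of the subsets of $\{1,\dots,p\}$ with at most $q$ elements, and let $\Sp_m$ be spanned by the vectors indexed by $m$. Take $\pi_m$ proportional to $e^{-|m|}\binom p{|m|}^{-1}$ and put $h=q\log(ep/q)$. Then $\log|\M|\le h$ and $\Delta_m\le|m|(2+\log(p/|m|))+\log2$. By \eqref{sharp1} and \eqref{price}, for every design, every $\mu$ and every $\sigma$,
\[
\E\|\mu-\tilde\mu\|^2\le\min_{m\in\M}\Big\{B_m+|m|\Big(17+8\log\frac p{|m|}\Big)\sigma^2\Big\}+C\Big(1+\frac{h^2}n\Big)\sigma^2 .
\]
When $h=o(n)$, the estimator $\check\mu$ replaces the factor $8$ by $c_0+o(1)$.

For a known variance, such inequalities hold without the term $h^2/n$, see Rigollet and Tsybakov \cite{RT11}. For an unknown variance this term is needed. Indeed, take the identity design, with $p=n$. Splitting the coordinates into $q$ blocks gives
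\[
\E\max_m\|\Pi_m\eps\|^2\ge q\,\E\max_{i\le\lfloor n/q\rfloor}\eps_i^2\ge h/C .
\]
By Theorem~\ref{T5}, any estimator with leading constant one then has risk at least $h^2\sigma^2/(Cn)$ at $\mu=0$. Its remainder there can stay bounded only if $q\log(en/q)=O(\sqrt n)$.

\section{Proofs}

We use the following classical facts.
\begin{itemize}
\item Stein's formula \cite{S81}: if $g$ is locally Lipschitz, and $g$ and its derivative have polynomial growth, then
\[
\E\|\mu-(Y-g(Y))\|^2=n\sigma^2+\E\big[\|g(Y)\|^2-2\sigma^2\dv g(Y)\big].
\]
\item A $1$-Lipschitz function of $\eps$ has variance at most $1$. The expected maximum of $M$ such functions exceeds their largest expectation by at most $\sqrt{2\log M}$, see \cite{BLM13}. In particular $\E\ell_m\ge\sigma\sqrt{N_m-1}$ when $N_m\ge1$.
\item The Gibbs formula: $\min_q\{\sum_mq_mh_m+\D(q|\pi)\}=-\log\sum_m\pi_me^{-h_m}$ for all real numbers $h_m$.
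\item The variable $\ell_m^2/\sigma^2$ is stochastically larger than $\chi^2_{N_m}$.
\end{itemize}
A bar over a quantity indexed by $m$ denotes its average for the weights $w_m$ under consideration.

\subsection{Proof of Proposition \ref{point}}
By scaling, we may assume that $v=1$. All the derivatives below have polynomial growth in $(y,z)$, so we can differentiate under the integrals. Set
\[
\delta_m=f_m-\bar f,\qquad\Sigma=\sum_mw_m\delta_m\delta_m',\qquad V=\tr\Sigma .
\]
Since $a+\kappa at=1$ and $(\kappa a)'=-\kappa^2a^2$, we have
\[
\nabla_zH_m=f_m,\qquad\nabla_yH_m=t(f_m-y)+a\Pi_mz,\qquad\partial_tH_m=-\tfrac12\|y-f_m\|^2-\big(1+\tfrac\kappa2\big)a\,d_m .
\]
Consequently
\[
\dv_y\bar f=\bar d+\sum_mw_m\langle\nabla_yH_m,\delta_m\rangle=\bar d+tV+a\Big\langle z,\sum_mw_m\Pi_m\delta_m\Big\rangle .
\]
We integrate the last term by parts in $z$. We have $\nabla_zw_m=w_m\delta_m$, and the Jacobian matrices of $f_m$ and $\bar f$ in $z$ are $\kappa a\Pi_m$ and $\kappa a\bar\Pi+\Sigma$. Hence
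\begin{equation}\label{div}
\E_t\dv_y\bar f=\E_t\big[\bar d+tV+a\tau J\big],
\end{equation}
where
\[
J=\sum_mw_m\|\Pi_m\delta_m\|^2-\tr(\bar\Pi\Sigma)+\kappa a\big(\bar d-\tr\bar\Pi^2\big).
\]
The eigenvalues of $\bar\Pi$ lie in $[0,1]$ and $\tr\bar\Pi=\bar d$, so
\begin{equation}\label{J}
-V\le J\le V+\kappa a\bar d .
\end{equation}
As $a\tau\le t$, the first inequality gives $\dv\Phi\ge0$.

Now let $F(t)=\E_t\log\sum_m\pi_me^{H_m}$. This function is continuous on $[0,T]$. The Laplacian in $z$ of $\log\sum_m\pi_me^{H_m}$ is $V+\kappa a\bar d$, and $\sum_mw_m\|y-f_m\|^2=\|y-\bar f\|^2+V$. The heat equation then gives, for $0<t<T$,
\begin{align*}
-2F'(t)&=\E_t\big[\|y-\bar f\|^2+2a\bar d+(1-\tau')(V+\kappa a\bar d)\big]\\
&=\E_t\big[\|y-\bar f\|^2+2\bar d+2tV+2a\tau(V+\kappa a\bar d)\big]\\
&\ge\E_t\big[\|y-\bar f\|^2+2\dv_y\bar f\big].
\end{align*}
The second line uses \eqref{ode} and $a+\kappa at=1$. The third uses \eqref{div} and \eqref{J}. We average over $t$ and apply Jensen's inequality. Since $\tau(0)=\tau(T)=0$ and $(1+\kappa/2)A(T)d_m=L_m$, we obtain
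\[
\|y-\Phi(y)\|^2+2\dv\Phi(y)\le-\frac{F(T)-F(0)}\beta=-\frac1\beta\log\sum_m\pi_me^{-\beta\|y-\Pi_my\|^2-L_m}.
\]
The Gibbs formula yields \eqref{key}. \qed

\subsection{Proof of Theorem \ref{T1}}
The map $\Phi_v$ takes its values in $\Sp_*$ and depends on $y$ only through $\Pi_*y$. Moreover, $\hat v$ is independent of $\Pi_*Y$. Fix a distribution $q$ and set $c(q)=\beta^{-1}(\sum_mq_mL_m+\D(q|\pi))$. We apply Stein's formula in $\Sp_*$, conditionally on $\hat v$, and then \eqref{key} at the point $\Pi_*Y$. Since $\dv\Phi_{\hat v}\ge0$, this gives
\[
\E\big[\|\Pi_*\mu-\hmu\|^2\,\big|\,\hat v\big]\le\max\Big(1,\frac{\sigma^2}{\hat v}\Big)\Big[\sum_mq_m\E\|\Pi_*Y-\hmu_m\|^2+\hat v\,c(q)\Big]-d_*\sigma^2 .
\]
With $B_*=\|\mu-\Pi_*\mu\|^2$, we have $\E\|\Pi_*Y-\hmu_m\|^2=B_m-B_*+(d_*-d_m)\sigma^2$. Stochastic domination gives $\E\max(1,\sigma^2/\hat v)\le1+\varepsilon$. Since $(1-x)_+\le(1/x-1)_+$, it also gives $\E\max(\hat v,\sigma^2)\le\bar v+\varepsilon\sigma^2\le(1+\varepsilon)\bar v$. Taking expectations and adding $B_*$, we get
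\[
\E\|\mu-\hmu\|^2\le(1+\varepsilon)\Big[\sum_mq_m(B_m-d_m\sigma^2)+\bar v\,c(q)\Big]+\varepsilon d_*\sigma^2 .
\]
It remains to minimize over $q$. \qed

\subsection{A preliminary lemma}

\begin{lemma}\label{nu}
If $N_m\ge5$, then $N_m\ge\nu_m\ge N_m-2-\sqrt{8N_m(\Delta_m+2\log n)}$. Moreover, the variable $U=\max\{\nu_m\sigma^2/\ell_m^2:\ N_m\ge5\}$ satisfies $\E[U^2\mathbf 1_{U>1}]\le n^{-2}$.
\end{lemma}

\begin{proof}
Put $b=\Delta_m+2\log n$ and $j=\lceil\sqrt{N_mb/2}\,\rceil\ge2$. If $j<N_m/2$, then $\nu_m\ge(N_m-2j)e^{-b/j}\ge N_m-2j-N_mb/j$, which gives the lower bound. Otherwise the lower bound is negative.

Next, let $j_m$ achieve the maximum in the definition of $\nu_m$. For $j<N/2$ we have $\E(\chi_N^2)^{-j}=\prod_{i=1}^j(N-2i)^{-1}\le(N-2j)^{-j}$. Therefore
\[
\E[U^2\mathbf 1_{U>1}]\le\sum_{m:\,N_m\ge5}\E\big(\nu_m\sigma^2/\ell_m^2\big)^{j_m}\le\sum_m\pi_m/n^2 .\qedhere
\]
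\end{proof}

\subsection{Proof of Theorem \ref{T2}}
We may assume that $\hat\sigma$ is bounded away from $0$. Indeed, we can replace it by $\max(\hat\sigma,\delta)$, let $\delta\to0$ and use Fatou's lemma. Stein's formula then applies.

Extend $k$ by $0$ outside $[0,1]$. With $v=e^\xi$, write $g_v(y)=y-\Phi_v(y)$ and
\[
p(\xi|y)=\frac1\eta\,k\Big(\frac{\xi-\log(\hat\sigma^2(y)/\lambda)}\eta\Big),\qquad g(y)=\int g_v(y)\,p(\xi|y)\,d\xi ,
\]
so that $\hmu=Y-\lambda g(Y)$. Since $\int\nabla_yp\,d\xi=0$, we have almost everywhere
\begin{multline*}
\lambda^2\|g\|^2-2\lambda\sigma^2\dv g=\int\big[\lambda^2\|g_v\|^2-2\lambda\sigma^2\dv g_v\big]p\,d\xi\\
-\int\big[\lambda^2\|g_v-g\|^2+2\lambda\sigma^2\langle g_v-g,\nabla_y\log p\rangle\big]p\,d\xi .
\end{multline*}
Complete the square in the second line and use $\int_0^1k'^2/k=40$. This line is then at most
\[
\sigma^4\int\|\nabla_y\log p\|^2p\,d\xi\le\frac{160\Lambda^2\sigma^4}{\eta^2\hat\sigma^2},
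\]
whose expectation is at most $160(1+\varepsilon)\Lambda^2\sigma^2/\eta^2$.

Let $W=(\sigma^2/\hat\sigma^2-1)_+$ and fix $m$. On the support of $p$ we have $\hat\sigma^2\le\lambda v\le e^\eta\hat\sigma^2$. By Proposition~\ref{point},
\begin{align*}
\lambda^2\|g_v\|^2-2\lambda\sigma^2\dv g_v&=\lambda^2\big[\|g_v\|^2+2(\sigma^2/\lambda)\dv\Phi_v\big]-2\lambda n\sigma^2\\
&\le\lambda^2\max\big(1,\sigma^2/(\lambda v)\big)\,(\ell_m^2+vC_m)-2\lambda n\sigma^2\\
&\le\lambda^2(1+W)\ell_m^2+\lambda e^\eta\max(\hat\sigma^2,\sigma^2)\,C_m-2\lambda n\sigma^2 .
\end{align*}
The variable $\ell_m^2$ has mean $B_m+N_m\sigma^2$ and variance $4B_m\sigma^2+2N_m\sigma^4$, so $\E\ell_m^4\le3(\E\ell_m^2)^2$. The Cauchy--Schwarz inequality gives $\E[(1+W)\ell_m^2]\le(1+2\varepsilon)(B_m+N_m\sigma^2)$. Also $\E\max(\hat\sigma^2,\sigma^2)\le\E\hat\sigma^2+\sigma^2\E W\le\bar\sigma^2$. Adding $n\sigma^2$ gives the risk bound.

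For the choice \eqref{shat}, the bound on $\varepsilon$ comes from Lemma~\ref{nu}. The other two bounds hold because each $\ell_m$ is $1$-Lipschitz in $Y$ and $\E\ell_m^2=B_m+N_m\sigma^2$. \qed

\subsection{Proof of Theorem \ref{T4}}
Both estimators are scale equivariant, so we take $\sigma=1$. Fix a model $m_0$ and write $N,\ell,x,\Delta$ for $N_{m_0},\ell_{m_0},x_{m_0},\Delta_{m_0}$. Set
\[
u=(\sqrt N-\rho)_+,\qquad X=\sqrt N\min(\rho,\sqrt N),\qquad Q=\ell^2-2N+u^2+2u(\sqrt N-\ell).
\]

\begin{lemma}\label{elem}
We have $\rho^2-2X\big(1+\log(x/X)\big)\le Q$ and $n+\E Q\le B_{m_0}+d_{m_0}+\E u^2+4$.
\end{lemma}

\begin{proof}
If $\rho>\sqrt N$, then $u=0$ and $X=N$. Since $\ell\ge\rho$, the left-hand side of the first inequality is
\[
\rho^2-2N+N\log(\ell^2/\rho^2)\le\rho^2-2N+\rho^2(\ell^2/\rho^2-1)=Q .
\]
If $\rho\le\sqrt N$, then $X=\rho\sqrt N$, and the left-hand side is
\[
\rho^2-2\rho\sqrt N+2\rho\sqrt N\log(\ell/\sqrt N)\le\rho^2-2\rho\sqrt N+2\rho(\ell-\sqrt N)=Q-(\sqrt N-\ell)^2 .
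\]
Next, $n+\E\ell^2-2N=B_{m_0}+d_{m_0}$. The variables $u$ and $\ell$ are $1$-Lipschitz functions of $\eps$, so their covariance is at most $1$ in absolute value. Hence $\E[u(\sqrt N-\ell)]\le\sqrt N(\sqrt N-\sqrt{N-1})+1\le2$.
\end{proof}

Consider now weights $w_m\propto\pi_me^{H_m}$, where $H_m$ is one of the two functions specified below. Put $g=\rho\bar\theta$, $\delta_m=\theta_m-\bar\theta$ and $V=\sum_mw_m\|\delta_m\|^2$. Since the $\theta_m$ are unit vectors,
\[
0\le\langle\theta_m,\delta_m\rangle\le2,\qquad\sum_mw_m\langle\theta_m,\delta_m\rangle=V=1-\|\bar\theta\|^2 .
\]
Almost everywhere, $\|\nabla\rho\|\le1$ and $\rho\nabla x_m=x_m(\nabla\rho-\rho\theta_m/\ell_m)$. The Jacobian matrix of $\theta_m$ is $G_m/\rho$, where
\[
G_m=\frac\rho{\ell_m}\big(I_n-\Pi_m-\theta_m\theta_m'\big).
\]
This symmetric matrix has eigenvalues in $[0,1]$ and trace at least $x_m-1$. Therefore
\begin{equation}\label{base}
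\|g\|^2-2\dv g\le\rho^2(1-V)+4-2\bar x-2\sum_mw_m\langle\rho\nabla H_m,\delta_m\rangle .
\end{equation}
In both cases, $\rho\nabla H_m$ is bounded in $y$ by a constant times $1+\|z\|$. Since $\|g\|\le\rho$, the map $g$, extended by $0$ on the models, is Lipschitz, and Stein's formula applies.

\smallskip
{\it Proof of \eqref{sharp1}.} Here $H_m=x_m/4$. Let $Z=\sum_m\pi_me^{x_m/4}$ and $\D=\D(w|\pi)$. Then $x_m/4=\log(w_m/\pi_m)+\log Z$ and $\bar x=4\D+4\log Z$. As $\sum_mw_m\delta_m=0$, Inequality \eqref{base} becomes
\begin{multline*}
\|g\|^2-2\dv g\le\rho^2+4-8\log Z-8\D-2\sum_mw_m\log\frac{w_m}{\pi_m}\,\langle\nabla\rho,\delta_m\rangle\\
+\sum_mw_m\langle\theta_m,\delta_m\rangle\frac{\rho^2}{\ell_m^2}\Big(\frac{N_m}2-\ell_m^2\Big).
\end{multline*}
Since $\|\delta_m\|\le2$ and $w_m\log(\pi_m/w_m)\le\pi_m/e$, the term containing $\nabla\rho$ is at most
\[
4\sum_mw_m|\log(w_m/\pi_m)|\le4\D+8/e .
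\]
By the Gibbs formula, the last sum is at most
\[
2\sum_mw_m(N_m/2-\ell_m^2)_+\le4\D+4\log\sum_m\pi_me^{(N_m/2-\ell_m^2)_+/2}.
\]
The terms in $\D$ cancel. We have $\E e^{(N_m/2-\ell_m^2)_+/2}\le1+e^{N_m/4}2^{-N_m/2}\le2$, so the last logarithm has expectation at most $\log2$. Finally $-8\log Z\le8\Delta-2x$ and $x\ge X(1+\log(x/X))$. Lemma~\ref{elem} now gives \eqref{sharp1}, because $8+8/e+4\log2<14$.

\smallskip
{\it Proof of \eqref{sharp2}.} For fixed $(t,z)$, we take $H_m=\gamma\nu t\log x_m+\gamma\sqrt\nu\langle z,\theta_m\rangle$. Then
\[
\sum_mw_m\langle\rho\nabla H_m,\delta_m\rangle=-\gamma\nu t\sum_mw_m\frac\rho{\ell_m}\langle\theta_m,\delta_m\rangle+\gamma\sqrt\nu\,\Big\langle z,\sum_mw_mG_m\delta_m\Big\rangle .
\]
The first term is at least $-\gamma\nu tV$. Let $\Sigma=\sum_mw_m\delta_m\delta_m'$. Integrating by parts as in \eqref{div}, the $\E_t$-mean of the second term is
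\[
\gamma^2\nu\tau\,\E_t\Big[\sum_mw_m\langle\delta_m,G_m\delta_m\rangle-\tr(\bar G\Sigma)\Big]\ge-\gamma\nu\tau\,\E_tV .
\]
Hence
\begin{equation}\label{base2}
\E_t\big[\|g\|^2-2\dv g\big]\le\rho^2+4-2\,\E_t\bar x+\big[2\gamma\nu(t+\tau)-\rho^2\big]\E_tV .
\end{equation}
Write $\check\mu=Y-\check g$. By Jensen's inequality, $\|\check g\|^2-2\dv\check g$ is at most the average of \eqref{base2} over $t\in[0,T]$.

Suppose first that $\rho^2\ge\nu$. As $N\ge\nu$, we have $\nu\le X\le\nu/\gamma$. The function $F(t)=\E_t\log\sum_m\pi_me^{H_m}$ satisfies $F(0)=0$, $F(T)\ge\gamma\nu T\log x-\Delta$ and
\[
F'(t)=\gamma\nu\,\E_t\Big[\sum_mw_m\log x_m+\frac{\gamma\tau'}2V\Big].
\]
Using $x_m\ge X(1+\log(x_m/X))$, we bound the right-hand side of \eqref{base2} by
\[
\rho^2+4-2X(1-\log X)-\frac{2X}{\gamma\nu}F'(t)+\big[\gamma X\tau'+2\gamma\nu(t+\tau)-\rho^2\big]\E_tV .
\]
By \eqref{ode} with $a=1$, the bracket is at most $\gamma X(\tau'+2t+2\tau)-\rho^2=\gamma X-\rho^2\le0$. Averaging over $t$ and using $2/T=c_0$ and Lemma~\ref{elem}, we get
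\[
\|\check g\|^2-2\dv\check g\le\rho^2+4-2X\big(1+\log(x/X)\big)+\frac{c_0X}{\gamma\nu}\Delta\le Q+4+\frac{c_0}{\gamma^2}\Delta .
\]

Suppose now that $\rho^2<\nu$. Since $t+\tau<1$ and $0\le V\le1$, the right-hand side of \eqref{base2} is at most $4+2\nu$. Also $Q\ge(\ell-u)^2-2N\ge-2N$. So $\|\check g\|^2-2\dv\check g\le Q+4+4n$. By Lemma~\ref{nu}, this case has probability at most $n^{-2}$. As $n\ge5$, Lemma~\ref{elem} gives \eqref{sharp2}. \qed

\subsection{Proof of \eqref{price} and of Theorem \ref{T5}}
Take $\sigma=1$. From $\sqrt n-\rho\le(\sqrt n-\E\rho)_++(\E\rho-\rho)$ we deduce
\begin{equation}\label{plus}
\E(\sqrt n-\rho)_+^2\le(\sqrt n-\E\rho)_+^2+1 .
\end{equation}
The distance $\ell_m$ is at least the distance from $\eps$ to $\Sp_m+\R\mu$. Hence $\rho^2\ge\|\eps\|^2-G^2$, where $G$ is the largest norm of the projections of $\eps$ onto these spaces. We have $\E G\le\sqrt{D+1}+\sqrt{2\log M}$, and both $G$ and $\rho$ have variance at most $1$. Thus $(\E\rho)^2\ge n-D'$, and \eqref{price} follows.

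We turn to Theorem~\ref{T5}. A measurable function is approximately continuous at almost every point \cite[Section 1.7]{EG92}. At such a point $y$, $\hmu(y+\sigma\eps)$ converges in probability to $\hmu(y)$ as $\sigma\to0$. Apply the assumption with $\mu=y$ and use Fatou's lemma. This gives $\|y-\hmu(y)\|^2\le\min_m\|y-\Pi_my\|^2$, which is the first claim.

Now let $\mu=0$. The two remaining bounds are homogeneous in $\sigma$, so we write them for $\sigma=1$. We have $\|\hmu\|\ge\|\eps\|-\rho\ge0$. Since $\sqrt{n-1}\le\E\|\eps\|\le\sqrt n$,
\[
\E(\|\eps\|-\rho)^2\ge(\E\|\eps\|-\E\rho)^2\ge(\sqrt n-\E\rho)^2-2 .
\]
Together with \eqref{plus}, this proves the first bound. For the second, note that $\rho/\|\eps\|$ is independent of $\|\eps\|$ and that $1-x\ge(1-x^2)/2$. Therefore
\[
\E(\|\eps\|-\rho)^2=n\,\E\Big(1-\frac\rho{\|\eps\|}\Big)^2\ge\frac n4\Big(\E\max_m\frac{\|\Pi_m\eps\|^2}{\|\eps\|^2}\Big)^2=\frac1{4n}\Big(\E\max_m\|\Pi_m\eps\|^2\Big)^2 .\qed
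\]

\subsection{Random collections of models}\label{random}
The remaining lower bounds rely on a random coding argument. We take $\sigma=1$ and let $L=\log M\to\infty$ with $L=o(n)$. Let $\zeta$ be a random vector in $\R^d$ of one of the following two types:
\begin{enumerate}
\item[(a)] $\zeta\sim\mathcal N(0,(s-1)I_d)$, where $s>1$ stays bounded, $d=O(L)$ and $d\,\phi(s)\le L$;
\item[(b)] $d=1$ and $\zeta=\sqrt{2L}$.
\end{enumerate}
In both cases $\Gamma=\E\|\zeta\|^2=O(L)$ and $\E\|\zeta\|^4\le3\Gamma^2$. Let $O=(O_1,\dots,O_M)$ be uniformly distributed linear isometries from $\R^d$ into $\R^n$, and let $J$ be uniform on $\{1,\dots,M\}$. All these variables are independent of each other and of $\eps$. The models are the ranges of the $O_j$. For a fixed $u\in(0,1)$, we set $\mu=\sqrt u\,O_J\zeta$ and $\mu^\circ=\E[\mu\,|\,Y,O]$.

\begin{lemma}\label{blind}
We have $\E\|\mu^\circ\|^2=o(L)$.
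\end{lemma}

\begin{proof}
Given $O$, let $\mathrm{KL}(u)$ be the Kullback divergence from the law of $Y$ to $\mathcal N(0,I_n)$. The mutual information between $O_J\zeta$ and $Y$ equals $u\Gamma/2-\mathrm{KL}(u)$. By Guo, Shamai and Verd\'u \cite{GSV05}, its derivative in $u$ is half the minimal mean square error for estimating $O_J\zeta$, and this error is nonincreasing in $u$. So $\mathrm{KL}'(u)=\E[\|\mu^\circ\|^2|O]/(2u)$ is nondecreasing, and
\[
\E\|\mu^\circ\|^2\le\frac{2}{1-u}\,\E\,\mathrm{KL}(1).
\]

Let $\Lr_j$ be the density, with respect to $\mathcal N(0,I_n)$, of $O_j\zeta+\eps$ given $O_j$. Let $\Lr_0$ be its mean over $O_j$. We evaluate these functions at $Y_1=O_1\zeta+\eps$, which is independent of $O_2,\dots,O_M$. By symmetry and Jensen's inequality,
\[
\E\,\mathrm{KL}(1)=\E\log\frac1M\sum_{j=1}^M\Lr_j\le\E\log\Big(\frac{\Lr_1}M+\Lr_0\Big)\le\E(\log\Lr_1-L)_++\E\log(1+\Lr_0).
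\]
In case (a), $\log\Lr_1$ is distributed as $\frac{s-1}2\chi^2_d-\frac d2\log s$, whose mean is $d\,\phi(s)$. In case (b), it is $\mathcal N(L,2L)$. In both cases its mean is at most $L$ and its variance is $O(L)$. So the first term is $O(\sqrt L)$.

The variable $Y_1$ has density $\Lr_0$. Hence $\E[1/\Lr_0]=1$ and $\E\log(1+\Lr_0)\le\log2+\E\log\Lr_0$. Let $U_1,U_2$ be independent and uniform on the unit sphere. For $b\ge0$, the Kullback divergence from the law of $bU_1+\eps$ to $\mathcal N(0,I_n)$ is at most the logarithm of the second moment of the likelihood ratio, which is
\[
\log\E e^{b^2\langle U_1,U_2\rangle}\le\frac{b^4}{2n}.
\]
By convexity of the divergence, $\E\log\Lr_0\le\E\|\zeta\|^4/(2n)=o(L)$.
\end{proof}

For a fixed $O$ and any estimator $\hmu$, we have $2\langle\hmu,\mu^\circ\rangle\le(1-u)\|\hmu\|^2+\|\mu^\circ\|^2/(1-u)$. Therefore
\begin{equation}\label{bayes}
\E\big[\|\mu-\hmu\|^2\,\big|\,O\big]\ge u\Gamma+u\,\E\big[\|\hmu\|^2\,\big|\,O\big]-\frac{\E[\|\mu^\circ\|^2\,|\,O]}{1-u}.
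\end{equation}

\subsection{Proof of Theorem \ref{T3}}
Assume (ii) and take $\beta=\max(\beta_0,1/K_2)$. Then $C_m-d_m\le K_1d_m+K_2\Delta_m$, and \eqref{known} gives (i).

Assume (i). For the single model $\R^n$, the minimax risk is $n\sigma^2$. Letting $n\to\infty$ gives $K_1\ge1$. Now fix $s>1$ and let $d\to\infty$, with $n=d^2$, $M=\lceil e^{d\phi(s)}\rceil$ and $\pi$ uniform. We use case (a) of Section~\ref{random}. Since $\mu$ belongs to one of the models, \eqref{bayes} and Lemma~\ref{blind} give
\[
u\,d(s-1)-o(d)\le K_1d+K_2\log M+K .
\]
Letting $u\to1$, we find that $s-1\le K_1+K_2\phi(s)$ for all $s>1$. If $K_2\le2$, this fails for large $s$. So $K_2>2$, and the choice $s=1/(1-2/K_2)$ gives the last condition of (ii). \qed

\subsection{Proof of Theorem \ref{T6}}
Write $L=\log M$ and $\Psi=L\,\psi(L/D)$, which is of order $L$. By passing to subsequences, we may assume that $L/D\to x\in[0,\infty]$ and $D/n\to\delta\in[0,1]$.

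\smallskip
{\it Upper bounds.} We take $\pi$ uniform. Let $s=s(L/D)$ and $\beta=(1-1/s)/2\ge\beta_0$. Then $L_m=\frac{d_m}2\log s\ge2\beta d_m$ and $\beta^{-1}(\phi(s)+\frac12\log s)=s$. It follows that
\begin{equation}\label{Psi}
C_m-2d_m\le\frac L\beta+D\Big(\frac{\log s}{2\beta}-2\Big)=\Psi .
\end{equation}
Indeed, the middle term equals $c_0L$ if $s=s_0$, and $D(s-2)$ if $L=D\phi(s)$. With \eqref{known}, this gives $\Reg_0\le\Psi$. For $\Reg$ we distinguish three cases.

If $x>0$, then $b=\Psi+2D$ is of order $L$, and $C_m\le b$. We apply Theorem~\ref{T2} with \eqref{shat}, $\eta=n^{-1/2}$ and $\lambda=1-b/n$. By Lemma~\ref{nu}, $\nu_m\sim n$ uniformly in $m$, so $e^\eta\bar\sigma^2\le(1+o(1))(\sigma^2+B_m/n)$ for every $m$. The coefficient of $B_m$ in the risk bound is therefore at most
\[
(1-b/n)^2(1+2/n)+(1+o(1))\,b/n,
\]
which is eventually smaller than $1$. The other terms add up to at most $(C_m-d_m+o(L))\sigma^2$. By \eqref{Psi}, $\Reg\le\Psi+o(L)$.

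If $x=0$, then $D'\sim D$, so $P_n(D')\sim P_n(D)$. Moreover $\Psi=c_0L$ eventually. When $\delta=0$, we have $\gamma\to1$, and \eqref{sharp2} and \eqref{price} give $\Reg\le(1+o(1))(c_0L+P_n(D))$. When $\delta>0$, we have $L=o(P_n(D))$, and the same bound follows from \eqref{sharp1} and \eqref{price}.

\smallskip
{\it Lower bounds.} We take $M-1$ random models as in Section~\ref{random}, and add one fixed model $\Sp$ of dimension $D$, with projector $\Pi$. Let $L'=\log(M-1)$. If $x<\infty$, we use case (a) with
\[
d=\min\big(D,\lfloor L'/\phi(s_0)\rfloor\big),\qquad s=\phi^{-1}(L'/d)\to s(x).
\]
If $x=\infty$, we use case (b). In both cases $d\le D$ and $\Gamma-d\sim\Psi$. Since $\mu$ lies in a model of dimension $d$, we have $\min_m(B_m+d_m)\le d$. Inequality \eqref{bayes} and Lemma~\ref{blind} then give $\Reg_0\ge u\Gamma-d-o(L)$.

When $\sigma$ is unknown, any estimator with finite regret satisfies the assumption of Theorem~\ref{T5}. Hence
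\[
\|\hmu\|\ge\|Y\|-\rho\ge\|Y\|-\|Y-\Pi Y\|\ge0\quad\text{almost surely.}
\]
We insert this bound in \eqref{bayes} and average over $O$. The resulting law of $Y$ is rotation invariant, and $\E\|Y\|^2\ge n$. With $U=Y/\|Y\|$, Jensen's inequality gives
\[
\E\big(\|Y\|-\|Y-\Pi Y\|\big)^2\ge n\big(1-\E\|U-\Pi U\|\big)^2\ge n\big(1-\sqrt{1-D/n}\big)^2=P_n(D).
\]
Thus $\Reg\ge u\Gamma-d+uP_n(D)-o(L)$. We conclude by letting $u\to1$. \qed

\begin{thebibliography}{99}
\bibitem{BGH09} Baraud, Y., Giraud, C. and Huet, S. (2009) {\it Gaussian model selection with an unknown variance.} Ann. Statist. {\bf 37}, 630--672.
\bibitem{B87} Barron, A. (1987) {\it Are Bayes rules consistent in information?} In Open Problems in Communication and Computation. Springer.
\bibitem{B18} Bellec, P. C. (2018) {\it Optimal bounds for aggregation of affine estimators.} Ann. Statist. {\bf 46}, 30--59.
\bibitem{BM07} Birg\'e, L. and Massart, P. (2007) {\it Minimal penalties for Gaussian model selection.} Probab. Theory Related Fields {\bf 138}, 33--73.
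\bibitem{BLM13} Boucheron, S., Lugosi, G. and Massart, P. (2013) {\it Concentration Inequalities.} Oxford University Press.
\bibitem{C04} Catoni, O. (2004) {\it Statistical Learning Theory and Stochastic Optimization.} Lecture Notes in Math. {\bf 1851}, Springer.
\bibitem{DRXZ14} Dai, D., Rigollet, P., Xia, L. and Zhang, T. (2014) {\it Aggregation of affine estimators.} Electron. J. Stat. {\bf 8}, 302--327.
\bibitem{DS12} Dalalyan, A. and Salmon, J. (2012) {\it Sharp oracle inequalities for aggregation of affine estimators.} Ann. Statist. {\bf 40}, 2327--2355.
\bibitem{EG92} Evans, L. C. and Gariepy, R. (1992) {\it Measure Theory and Fine Properties of Functions.} CRC Press.
\bibitem{Geo86} George, E. I. (1986) {\it Minimax multiple shrinkage estimation.} Ann. Statist. {\bf 14}, 188--205.
\bibitem{GLX06} George, E. I., Liang, F. and Xu, X. (2006) {\it Improved minimax predictive densities under Kullback--Leibler loss.} Ann. Statist. {\bf 34}, 78--91.
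\bibitem{Ge13} Gerchinovitz, S. (2013) {\it Sparsity regret bounds for individual sequences in online linear regression.} J. Mach. Learn. Res. {\bf 14}, 729--769.
\bibitem{G08} Giraud, C. (2008) {\it Mixing least-squares estimators when the variance is unknown.} Bernoulli {\bf 14}, 1089--1107. We follow the numbering of arXiv:0711.0372.
\bibitem{GHV12} Giraud, C., Huet, S. and Verzelen, N. (2012) {\it High-dimensional regression with unknown variance.} Statist. Sci. {\bf 27}, 500--518.
\bibitem{GSV05} Guo, D., Shamai, S. and Verd\'u, S. (2005) {\it Mutual information and minimum mean-square error in Gaussian channels.} IEEE Trans. Inform. Theory {\bf 51}, 1261--1282.
\bibitem{LB06} Leung, G. and Barron, A. (2006) {\it Information theory and mixing least-squares regressions.} IEEE Trans. Inform. Theory {\bf 52}, 3396--3410.
\bibitem{MVZ23} Mourtada, J., Va\v{s}kevi\v{c}ius, T. and Zhivotovskiy, N. (2023) {\it Local risk bounds for statistical aggregation.} arXiv:2306.17151.
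\bibitem{P26} Peng, J. (2026) {\it Optimal rates for aggregation of affine estimators.} arXiv:2609.07166.
\bibitem{R84} Rice, J. (1984) {\it Bandwidth choice for nonparametric regression.} Ann. Statist. {\bf 12}, 1215--1230.
\bibitem{RT11} Rigollet, P. and Tsybakov, A. (2011) {\it Exponential screening and optimal rates of sparse estimation.} Ann. Statist. {\bf 39}, 731--771.
\bibitem{Si83} Simon, B. (1983) {\it Semiclassical analysis of low lying eigenvalues, I.} Ann. Inst. H. Poincar\'e Sect. A {\bf 38}, 295--308.
\bibitem{S81} Stein, C. (1981) {\it Estimation of the mean of a multivariate normal distribution.} Ann. Statist. {\bf 9}, 1135--1151.
\bibitem{V12} Verzelen, N. (2012) {\it Minimax risks for sparse regressions: ultra-high dimensional phenomenons.} Electron. J. Stat. {\bf 6}, 38--90.
\bibitem{Y00} Yang, Y. (2000) {\it Mixing strategies for density estimation.} Ann. Statist. {\bf 28}, 75--87.
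\end{thebibliography}

\end{document}
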